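\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\bo}{\mathbb{B}}
\newcommand{\so}{\mathbb{S}}
\newcommand{\lo}{\mathbb{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fr}{{}^\frown}
\newcommand{\uhr}{\restriction}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\col}{Coll}

\title[Strongly measurable cardinals from a direct limit]{Strongly Measurable Cardinals from a Direct Limit of Ultrapowers}
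\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben-Neria and Hayut proved that every successor of a regular cardinal can be strongly measurable in $\HOD$, starting from an inaccessible cardinal below which the Mitchell orders are unbounded. We give a short proof from the same hypothesis. The iteration for changing cofinalities is replaced by the direct limit of a system of finite iterated ultrapowers.
\end{abstract}

\maketitle

\section{Introduction}

One way to learn about the universe $V$ is to compare it with a definable inner model. For $L$, the work of Jensen and Silver shows that the comparison has only two outcomes: either $L$ covers the uncountable sets of ordinals, or $0^\#$ exists and $L$ is wrong about every successor cardinal. Woodin \cite{Woodin} found a similar dichotomy for the class $\HOD$ of hereditarily ordinal definable sets. Above an extendible cardinal, either $\HOD$ computes the successors of singular cardinals correctly, or all regular cardinals are $\omega$-strongly measurable in the following sense.

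\begin{definition}\label{def:sm}
Let $\kappa>\omega$ be regular and let $S\subseteq\kappa$ be stationary. Suppose that for some $\eta<\kappa$ with $(2^\eta)^{\HOD}<\kappa$, no partition $\la S_\xi\mid\xi<\eta\ra$ of $S$ that lies in $\HOD$ has all its pieces stationary in $V$. If $S=\kappa$, then $\kappa$ is called \emph{strongly measurable in $\HOD$}. If $S$ is the set of points of countable cofinality, then $\kappa$ is called \emph{$\omega$-strongly measurable in $\HOD$}.
\end{definition}

The first property implies the second. Woodin's $\HOD$ conjecture predicts that the second alternative of the dichotomy does not occur, so it is of interest to know how many such cardinals a model of $\ZFC$ can have. Only three had been obtained simultaneously before Ben-Neria and Hayut proved the following theorem, the main result of \cite{BH}. Our purpose is to give it a simpler proof.

\begin{theorem}[Ben-Neria and Hayut]\label{thm:main}
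Assume the consistency of $\ZFC$ with an inaccessible cardinal $\theta$ such that the Mitchell orders $o(\kappa)$, $\kappa<\theta$, are unbounded in $\theta$. Then there is a model of $\ZFC$ in which all successors of regular cardinals are strongly measurable in $\HOD$.
\end{theorem}

Later work has used models of determinacy. Aksornthong, Gappo, Holland and Sargsyan \cite{AGHS} made the $\omega$-club filter an ultrafilter in $\HOD$ at $\omega_1$, $\omega_2$ and $\omega_3$. Blue, Larson and Sargsyan \cite{BLS} made every uncountable regular cardinal $\omega$-strongly measurable. These results start from much stronger hypotheses, and we know of no proof of Theorem \ref{thm:main} other than the original one.

That proof begins with the homogeneous, non-stationary support version \cite{BU} of Gitik's iteration for changing cofinalities \cite{Gitik86}. It then collapses a measurable cardinal and adds a club to it. To repeat this at all cardinals, it develops a further tree forcing that carries collapsing functions, and proves the Prikry Property and a strong form of homogeneity for it. The covering lemma handles the limit stages. We use none of these forcings for changing cofinalities, and no covering lemma. They are made unnecessary by three observations.

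First, let $o(\kappa)=\mu<\kappa$ and take the direct limit $M$ of all finite iterations by normal measures on cardinals in $(\mu,\kappa]$. The image $\delta$ of $\kappa$ already has, in $V$, a closed unbounded subset $b$ of size $\mu$, and all the iterates agree about $M$ and about the tails of $b$. This invariance shows both that $\delta$ is regular in a suitable model $W\supseteq M$ and that the $\HOD$ of $W$ is contained in $M$. Vop\v{e}nka's theorem then provides a homogeneous forcing that leads from $M$ to $W$.

Second, $W$ lies inside an extension of $V$ by a closed forcing. The Prikry Property follows formally from this.

Third, it suffices to treat a sparse sequence of cardinals and to collapse the gaps at the end. A product can then be used in place of an iteration, and the product does not have to be homogeneous.

Several ingredients come from earlier work. Building a model over an iterated ultrapower, recognizing it abstractly as a generic extension, and pulling the forcing back by elementarity is the method of Hayut \cite{Hayut}, which grew out of the theorem of Bukovsk\'y \cite{Bukovsky} and Dehornoy \cite{Dehornoy}. The computation of $\HOD$ as a direct limit, and the way parameters are stabilized, are borrowed from the study of models of determinacy \cite{SW}. The Chang-type model in \cite{AGHS} is close in spirit to ours. The use of fixed points of ultrapower embeddings to analyze a model generated by short sequences goes back to Kunen \cite{Kunen}. The club forcing, and the idea of making it closed by means of a short club that diagonalizes the filter, are taken from \cite{BH}, which follows Gitik on the latter point. No result of \cite{BH} or \cite{BU} is assumed. Apart from textbook material, we rely only on Fact \ref{fact:Mitchell}.

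\medskip
\emph{Outline of the paper.} In \textbf{section \ref{sec:limit}} we construct $M$ and $b$. In \textbf{section \ref{sec:one}} we obtain the forcing for a single cardinal. In \textbf{section \ref{sec:many}} we combine these forcings and prove Theorem \ref{thm:main}. The appendix contains the two facts about homogeneity that are needed.

We write $q\geq p$ when the condition $q$ is stronger than $p$. A forcing is $\lambda$-closed if increasing sequences of length less than $\lambda$ have upper bounds. A Boolean algebra is identified with the poset of its nonzero elements, in which $e'$ is stronger than $e$ if $e'\wedge e=e'$. The pointwise image of $X$ under $f$ is $f[X]$.

\section{Finite iterations and their direct limit}\label{sec:limit}

In this section we would like to find objects on which $V$ and all of its finite iterates agree. For this we must be able to compare any two iterates, so we begin by making the Mitchell order linear.

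\begin{fact}[Mitchell \cite{Mitchell74,Mitchell83}; see {\cite[Chapter 19]{Jech}}]\label{fact:Mitchell}
There is an inner model of $\ZFC$ in which the normal measures on each cardinal are linearly ordered by the Mitchell order, and in which every $\kappa$ has order at least $\min(o(\kappa),\kappa)$.
\end{fact}

The hypothesis of Theorem \ref{thm:main} remains true in this model. Take the least $\theta$ that witnesses it there, code $V_\theta$ by a set $A\subseteq\theta$, and pass to $L[A]$. We may thus assume for the rest of the paper that
\begin{itemize}
\item $V=L[A]$, where $A$ is a set of ordinals;
\item $\theta$ is the least inaccessible cardinal below which the Mitchell orders are unbounded;
\item the Mitchell order is linear on the normal measures of each cardinal below $\theta$.
\end{itemize}

Until the end of section \ref{sec:one}, fix an inaccessible $\lambda<\theta$, put $\mu=\lambda^+$, and let $\kappa$ be the least cardinal above $\mu$ with $o(\kappa)\geq\mu$. Then $\kappa<\theta$. Also $o(\kappa)=\mu$, since a measure of order $\mu$ on $\kappa$ would concentrate on smaller cardinals of order $\mu$. Let $\la U_\tau\mid\tau<\mu\ra$ list the normal measures on $\kappa$ in the Mitchell order. We write $j_U\colon V\to P_U$ for the ultrapower by $U$, and $j_\tau\colon V\to P_\tau$ when $U=U_\tau$. The following will be used repeatedly.
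\begin{itemize}
\item[$(*)$] If $U$ is a normal measure on $\alpha$, and $P$ is an inner model that contains $U$ and is closed under $\alpha$-sequences, then $j_U\uhr P$ is the ultrapower embedding by $U$ as computed in $P$.
\end{itemize}

\subsection{The directed system}

\begin{definition}
A \emph{step} of $V$ is an embedding $j_U$, where $U$ is a normal measure on a cardinal in $(\mu,\kappa]$. It is \emph{high} if this cardinal is $\kappa$, and \emph{low} otherwise. An \emph{iteration} $i\colon V\to P$ is a composition of finitely many steps (possibly none), each taken inside the model reached so far, with the image of $\kappa$ in the role of $\kappa$. We call $P$ an \emph{iterate} of $V$.
\end{definition}

The set $A^P=i(A)$ is regarded as part of the iterate $P=L[A^P]$, so the iterates are indexed by the set of all $A^P$. If $x$ is defined in $V$ from $A$ and $\lambda$, then $x^P$ denotes the object with the same definition in $P$ from $A^P$ and $\lambda$. For instance, $\kappa^P=i(\kappa)$. By elementarity, whatever we prove about $V$ and its iterates holds for $P$ and its iterates. All iterates are closed under $\mu$-sequences, and all iterations are the identity on $V_\nu$, where $\nu$ is the least measurable cardinal above $\mu$.

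\begin{lemma}\label{lem:directed}
Any two iterates of $V$ have a common iterate. If $Q$ is an iterate of $P$, then there is only one iteration $i_{PQ}\colon P\to Q$.
\end{lemma}

\begin{proof}
Let $U\neq U'$ define steps of $V$. One of them, say $U$, belongs to the ultrapower by the other. If they are on the same cardinal this is linearity, and otherwise we take $U$ to be the one on the smaller cardinal. By $(*)$, $j_U\uhr P_{U'}$ is a step of $P_{U'}$. Its target is the ultrapower of $P_U$ by $j_U(U')$, and
\[ j_U\circ j_{U'}=j^{P_U}_{j_U(U')}\circ j_U. \]
Thus two steps out of the same iterate can be completed to a commuting square whose other sides are steps or identities. Filling a finite grid with such squares proves the first assertion.

The second is the usual argument for the uniqueness of definable embeddings (see \cite{Goldberg}), and we may take $P=V$. Suppose that $\xi$ is least such that two iterations $i,i'$ satisfy $i(A)=i'(A)$ and $i(\xi)\neq i'(\xi)$. Then $\xi$ is definable from $A$ and $\lambda$. So $i(\xi)$ and $i'(\xi)$ have the same definition in $L[i(A)]$, a contradiction. Hence iterations with the same target agree on $A$ and on the ordinals, and therefore on all of $L[A]$.
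\end{proof}

The iterates and the maps $i_{PQ}$ thus form a directed system. Let $M$ be its direct limit, with elementary limit maps $\pi_P\colon P\to M$. We abbreviate $i_{VP}$ to $i_P$ and $\pi_V$ to $\pi$. The iterates of a given $P$ form a cofinal subsystem. Consequently, \emph{the construction carried out inside $P$ yields the same limit $M$, with $\pi_P$ in the role of $\pi$.}

\begin{lemma}
$M$ is well-founded.
\end{lemma}

\begin{proof}
This is Gaifman's argument. The range of $\pi$ is cofinal in the ordinals of $M$. So if the lemma fails, there is a least $\xi$ such that $M$ is ill-founded below $\pi(\xi)$. There are then $P$ and $\xi'<i_P(\xi)$ such that $M$ is ill-founded below $\pi_P(\xi')$. Since well-foundedness is absolute, this contradicts the minimality of $i_P(\xi)$ in $P$.
\end{proof}

We take $M$ to be transitive. Then $M=L[A^M]$, where $A^M=\pi(A)$. The maps $\pi_P$ are the identity on $V_\nu$, and in particular they act pointwise on sequences of length at most $\mu$.

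Call a set or class $X$ \emph{invariant} if it has a definition from $A$ and $\lambda$ for which $X^P=X$ for all iterates $P$. For example, $M$ and $A^M$ are invariant.

\begin{lemma}\label{lem:invariant}
\leavevmode
\begin{enumerate}
\item If $x$ is in the range of $\pi_P$, then $i_{QR}(x)=x$ whenever $Q$ is an iterate of $P$ and $R$ is an iterate of $Q$.
\item Every invariant relation on the ordinals is definable over $M$ from $A^M$ and $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $x=\pi_Q(\bar x)$. The map $i_{QR}$ sends the definition of $\pi_Q$ to that of $\pi_R$, so $i_{QR}(x)=\pi_R(i_{QR}(\bar x))=x$.

(2) Let $X$ be invariant, and let $\psi(x)$ be the formula, with parameters $A$ and $\lambda$, that says ``$\pi(x)\in X$''. Given a tuple of ordinals $x$, write $x=\pi_P(\bar x)$. Interpreted in $P$, $\psi(\bar x)$ says that $\pi_P(\bar x)\in X^P=X$. Hence $x\in X$ iff $P\models\psi(\bar x)$ iff $M\models\psi(x)$.
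\end{proof}

\subsection{The images of $\kappa$}

\begin{definition}
Let $\Gamma$ be the set of all $\kappa^P$, where $P$ is reached from $V$ by high steps only. Let $\delta=\sup\Gamma$, and let $b$ be the closure of $\Gamma$ in $\delta$.
\end{definition}

\begin{lemma}\label{lem:b}
\leavevmode
\begin{enumerate}
\item The sequence $\la j_\tau(\kappa)\mid\tau<\mu\ra$ is increasing and cofinal in $\delta$. Moreover, $|b|=\cf(\delta)=\mu$ and $\delta<\theta$.
\item For every iterate $P$ we have $\kappa^P\in\Gamma$ and $\Gamma^P=\Gamma\setminus\kappa^P$. Hence $\delta^P=\delta$ and $b^P=b\setminus\kappa^P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in\mu^{<\omega}$, let $\gamma_t$ be the image of $\kappa$ under the high steps of orders $t(0),t(1),\dots$, taken in turn. By elementarity $j_\sigma(\gamma_t)=\gamma_{\la\sigma\ra\fr t}$. So $\Gamma$ is the closure of $\{\kappa\}$ under the maps $j_\sigma$, and $|\Gamma|\leq\mu$. It follows that $\delta<\theta$, and that $j(\Gamma)=j[\Gamma]$ for every step $j$.

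\emph{A low step $j_U$ fixes every point of $\Gamma$.} Indeed, let $P$ be reached by high steps. Then $U\in P$ and $P$ is closed under $\kappa$-sequences, so $(*)$ applies. In $P$ the cardinal $\kappa^P$ is inaccessible and larger than the critical point of $j_U$, so it is fixed.

If $\sigma<\tau$, then $j_\sigma\uhr P_\tau$ is a low step of $P_\tau$ by $(*)$. Applying the last paragraph in $P_\tau$, we see that
\begin{equation}\label{eq:fix}
j_\sigma\text{ fixes every point of }j_\tau[\Gamma]\text{ whenever }\sigma<\tau.
\end{equation}
Now let $\gamma=j_{t(0)}\circ\dots\circ j_{t(n-1)}(\kappa)$, and let $\tau<\mu$. If all entries of $t$ are below $\tau$, then the composition fixes $j_\tau(\kappa)>\kappa$, so $\gamma<j_\tau(\kappa)$. This proves (1). Otherwise let $\tau'\geq\tau$ be the largest entry. By \eqref{eq:fix}, the maps to the left of the first occurrence of $j_{\tau'}$ may be deleted, so $\gamma\in j_{\tau'}[\Gamma]$. Either $\tau'=\tau$, or $\gamma=j_\tau(\gamma)$ by \eqref{eq:fix}. In both cases $\gamma\in j_\tau[\Gamma]$. As $\kappa=\min\Gamma$, this shows that $j_\tau[\Gamma]=\Gamma\setminus j_\tau(\kappa)$.

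We conclude that $j(\Gamma)=\Gamma\setminus j(\kappa)$ for every step $j$, high or low. Part (2) follows by induction on the number of steps.
\end{proof}

\begin{lemma}\label{lem:generators}
$\pi(\kappa)=\delta$, and every element of $M$ has the form $\pi(f)(a)$ with $f\in V$ and $a\in\delta^{<\omega}$.
\end{lemma}

\begin{proof}
For an ordinal $\alpha$ we have $\pi(\alpha)=\bigcup_P\pi_P[i_P(\alpha)]=\bigcup_P i_P(\pi[\alpha])$. Therefore
\begin{equation}\label{eq:bound}
\pi[\alpha]\subseteq\gamma\quad\text{implies}\quad\pi(\alpha)\leq\sup\nolimits_P i_P(\gamma).
\end{equation}
A strong limit cardinal of cofinality $\omega$ is fixed by every step, and hence by every iteration. Such cardinals are unbounded in the regular cardinal $\kappa$, so \eqref{eq:bound} shows by induction that $\pi(\alpha)<\kappa$ for all $\alpha<\kappa$. One more application gives $\pi(\kappa)\leq\sup_P\kappa^P=\delta$. Conversely, $\pi(\kappa)=\pi_P(\kappa^P)\geq\kappa^P$ for all $P$.

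Every element of the target of a step $j$ with critical point $\alpha$ is of the form $j(g)(\alpha)$, and $\alpha$ is below the new image of $\kappa$. By induction, every element of an iterate $P$ is $i_P(f)(a)$ for some $f\in V$ and $a\in(\kappa^P)^{<\omega}$. Now apply $\pi_P$.
\end{proof}

\section{Strong measurability at a single successor cardinal}\label{sec:one}

In this section we would like to make $\delta$ the successor of $\lambda$ in an extension of $M$, and to put a club inside every set that contains a tail of $b$. Since $b$ is small, few disjoint sets can then be stationary. The difficulty is that the extension must contain the initial segments of $b$, which are needed for adding the club, but must not see that $\delta$ is singular. Once the extension is built, elementarity will give the following theorem about $V$. Cone homogeneity is defined in the appendix.

\begin{theorem}\label{thm:one}
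There is a cone homogeneous complete Boolean algebra $\bo$ of size less than $\theta$ with the following properties.
\begin{enumerate}
\item $\bo$ forces that $\lambda$ is inaccessible and that $\kappa$ is its successor.
\item If $\la S_\xi\mid\xi<\lambda^{++}\ra$ is a sequence of pairwise disjoint subsets of $\kappa$, then for all sufficiently large $\xi<\lambda^{++}$, $\bo$ forces that $S_\xi$ is non-stationary.
\item For every nonzero $a\in\bo$, some $\lambda$-closed forcing of size less than $\theta$ adds an ultrafilter on $\bo$ which contains $a$ and is closed under meets of ground model sequences of length less than $\lambda$.
\end{enumerate}
\end{theorem}

\subsection{The forcing $\so$}

Our first forcing is a Levy collapse which also enumerates the $\lambda$-sequences from $\delta$.

\begin{definition}
Conditions in $\so$ are functions $p$ such that the domain of $p$ is a subset of $\delta\times\lambda$ of size less than $\lambda$, and each value $p(\gamma,\xi)$ is a function from $\lambda$ to $\gamma+1$. The order is inclusion. The \emph{height} of $p$ is the least $\gamma$ such that the domain of $p$ is contained in $\gamma\times\lambda$.
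\end{definition}

The poset $\so$ is $\lambda$-closed and all heights are below $\delta$. It is invariant, because the iterates are closed under $\mu$-sequences. Let $H\subseteq\so$ be generic over $V$, and let $h(\gamma,\xi,\zeta)=(\bigcup H)(\gamma,\xi)(\zeta)$. In $V[H]$, let $\mathcal T$ be the family of subsets of $\delta$ that contain a tail of $b$, and put
\[ N=L[A^M,h,\mathcal T],\qquad F=\mathcal T\cap N. \]
Then $N$ is a model of $\ZFC$ which includes $M$ and contains $h$ and $F$, and $N=L[A^M,h,F]$.

\begin{lemma}\label{lem:closure}
$N$ contains every $\lambda$-sequence of ordinals that lies in $V$, and it is closed under sequences of length less than $\lambda$ in $V[H]$. In $N$, every ordinal below $\delta$ has size at most $\lambda$.
\end{lemma}

\begin{proof}
By density, the functions $h(\gamma,\xi,\cdot)$ for $\xi<\lambda$ list all functions from $\lambda$ to $\gamma+1$ in $V$. This gives the last assertion. Since $\cf^V(\delta)>\lambda$, it also shows that $N$ contains all $\lambda$-sequences from $\delta$ that lie in $V$. By Lemma \ref{lem:generators}, an arbitrary $\lambda$-sequence of ordinals in $V$ can be written as $\la\pi(f_\xi)(a_\xi)\mid\xi<\lambda\ra$. Here $\la\pi(f_\xi)\mid\xi<\lambda\ra=\pi(\la f_\xi\mid\xi<\lambda\ra)\in M$, and $\la a_\xi\mid\xi<\lambda\ra\in N$, so the sequence is in $N$. The closure of $N$ follows, because $N$ satisfies choice and $\so$ adds no sequences of length less than $\lambda$.
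\end{proof}

For a formula $\varphi$ and ordinals $\vec\xi$, we write $p\Vdash\varphi(\vec\xi\,)$ if $p$ forces over $V$ that the structure $(N,\in,A^M,h,F)$ satisfies $\varphi(\vec\xi\,)$.

\begin{lemma}\label{lem:forcing}
\leavevmode
\begin{enumerate}
\item For each $\varphi$, the relation $p\Vdash\varphi(\vec\xi\,)$ is invariant. In particular, if $j$ is a step of an iterate, then $p\Vdash\varphi(\vec\xi\,)$ iff $j(p)\Vdash\varphi(j(\vec\xi\,))$.
\item Every set of ordinals that is definable in $N$ from $A^M$, $F$ and ordinals belongs to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P$ be an iterate. A $V$-generic filter $H$ is also $P$-generic. Since $b^P$ is a tail of $b$, the model $P[H]$ builds the same structure as $V[H]$. So if $p$ forces $\varphi(\vec\xi\,)$ over $P$, it does so over $V$. If it does not, then some extension of $p$ forces the negation over $P$, and hence over $V$.

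(2) A permutation of $\lambda$ acts on $\so$ through the second coordinate of the domains, and any two conditions can be made compatible in this way. The permutation belongs to $M$, so applying it to $H$ changes neither $N$ nor $F$. Thus if $\varphi$ does not mention $h$, the empty condition decides $\varphi(\vec\xi\,)$. By (1) and Lemma \ref{lem:invariant}(2), the class of $\vec\xi$ for which $\varphi(\vec\xi\,)$ holds is definable over $M$.
\end{proof}

The next lemma is the main point of the proof.

\begin{lemma}\label{lem:normal}
If $\la X_\gamma\mid\gamma<\delta\ra\in N$ is a sequence of members of $F$, then its diagonal intersection belongs to $F$.
\end{lemma}

\begin{proof}
The sequence is the $\zeta$-th element in the canonical well-order of $N$, for some ordinal $\zeta$. Let $\dot X_\gamma$ denote the $\gamma$-th entry of the $\zeta$-th element, so that ``$\beta\in\dot X_\gamma$'' is a formula $\varphi(\beta,\gamma,\zeta)$. Let $p\in H$ force that the $\zeta$-th element is a $\delta$-sequence of members of $F$. Choose an iterate $P$ such that $\zeta$ is in the range of $\pi_P$. It suffices to show that
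\[ p\Vdash\beta\in\dot X_\gamma\qquad\text{whenever }\beta\in b^P\text{ and }\gamma<\beta. \]

Suppose instead that $q\geq p$ forces $\beta\notin\dot X_\gamma$. Extending $q$, we may assume that it forces $b\setminus\varepsilon\subseteq\dot X_\gamma$ for some $\varepsilon<\delta$. As $\beta$ is in the closure of $\Gamma^P$, there is an iterate $Q$ of $P$ with $\gamma<\kappa^Q\leq\beta$. By Lemma \ref{lem:b} there is a high step $j$ of $Q$ such that $j(\kappa^Q)$ is above both $\varepsilon$ and the height of $q$.

The step $j$ fixes $\gamma$, which is below its critical point, and it fixes $\zeta$ by Lemma \ref{lem:invariant}(1). So Lemma \ref{lem:forcing}(1) gives
\[ j(q)\Vdash j(\beta)\notin\dot X_\gamma. \]
On the other hand $\beta\in b^Q$, so $j(\beta)\in j(b^Q)=b\setminus j(\kappa^Q)$. Therefore $q$ forces $j(\beta)\in\dot X_\gamma$.

But $q$ and $j(q)=j[q]$ are compatible. Indeed, $j$ fixes the part of $q$ with domain in $\kappa^Q\times\lambda$, and it moves the rest of the domain above the height of $q$. This is a contradiction.
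\end{proof}

\begin{corollary}\label{cor:N}
In $N$, $\lambda$ is inaccessible, $\delta=\lambda^+$, and $F$ is a normal $\delta$-complete filter. Every member of $F$ contains the range of an increasing continuous sequence in $N$ of length $\lambda+1$.
\end{corollary}

\begin{proof}
The cardinal $\lambda$ is inaccessible in $V[H]$, hence in $N$. Given $f\colon\lambda\to\delta$ in $N$, apply Lemma \ref{lem:normal} to the sets $X_\gamma=\delta\setminus f(\gamma)$ for $\gamma<\lambda$, and $X_\gamma=\delta$ for $\gamma\geq\lambda$. Any point of the diagonal intersection above $\lambda$ bounds $f$. Together with Lemma \ref{lem:closure}, this gives $\delta=\lambda^+$. The filter $F$ contains the final segments of $\delta$ and is closed under diagonal intersections, so it is normal and $\delta$-complete. Finally, the first $\lambda+1$ points of any tail of $b$ form a sequence in $N$, by Lemma \ref{lem:closure}.
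\end{proof}

\subsection{The forcing $\co_F$}

\begin{definition}
In $N$, let $\co_F$ consist of the pairs $(c,X)$, where $c$ is a nonempty closed bounded subset of $\delta$ and $X\in F$. We put $(c',X')\geq(c,X)$ if $c'$ end-extends $c$, $X'\subseteq X$ and $c'\setminus c\subseteq X$.
\end{definition}

Any point of $X$ above $\max c$ can be added to $c$. So $\co_F$ adds a closed unbounded subset of $\delta$ that is almost contained in every member of $F$. The forcing is cone homogeneous. To see this, extend two given conditions so that they have the same top point and the same second coordinate. Exchanging the parts below that point is an isomorphism of their cones.

The following is the argument of Abraham and Shelah \cite{AS} for fat stationary sets.

\begin{proposition}\label{prop:distributive}
$\co_F$ adds no $\lambda$-sequences of ordinals to $N$.
\end{proposition}

\begin{proof}
Work in $N$. Let $x$ be a condition, and let $D_\xi$, $\xi<\lambda$, be dense open sets. Since $\lambda^{<\lambda}=\lambda$, there is an increasing continuous chain $\la Y_\gamma\mid\gamma<\delta\ra$ of elementary submodels of a large $H(\chi)$, each of size $\lambda$, such that ${}^{<\lambda}Y_\gamma\subseteq Y_{\gamma+1}$. We may assume that $Y_0$ contains $F$, $x$, all the $D_\xi$ and all ordinals up to $\lambda$, and that $\gamma\in Y_{\gamma+1}$. By normality, the set
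\[ E=\Bigl\{\gamma<\delta\Bigm| Y_\gamma\cap\delta=\gamma\text{ and }\gamma\in\bigcap(F\cap Y_\gamma)\Bigr\} \]
belongs to $F$. Take an increasing continuous sequence $\la\gamma_\xi\mid\xi\leq\lambda\ra$ in $E$. Note that $\gamma_\xi$ can be added on top of any condition in $Y_{\gamma_\xi}$.

We build an increasing sequence of conditions $x_\xi=(c_\xi,X_\xi)$, $\xi\leq\lambda$, such that $\max c_\xi=\gamma_\xi$, and $x_\xi\in Y_{\gamma_{\xi+1}}$ when $\xi<\lambda$. Obtain $x_0$ by adding $\gamma_0$ to $x$. Obtain $x_{\xi+1}$ by extending $x_\xi$ to a member of $D_\xi\cap Y_{\gamma_{\xi+1}}$ and adding $\gamma_{\xi+1}$. At a limit $\xi$, let
\[ x_\xi=\Bigl(\{\gamma_\xi\}\cup\bigcup_{\xi'<\xi}c_{\xi'},\ \bigcap_{\xi'<\xi}X_{\xi'}\Bigr). \]
The earlier conditions lie in $Y_{\gamma_\xi}$, so $\gamma_\xi$ belongs to every $X_{\xi'}$, and $x_\xi$ is an upper bound. If $\xi<\lambda$, then the sequence of earlier conditions, and with it $x_\xi$, belongs to $Y_{\gamma_\xi+1}\subseteq Y_{\gamma_{\xi+1}}$. The condition $x_\lambda$ extends $x$ and lies in every $D_\xi$.
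\end{proof}

\begin{lemma}\label{lem:denseclosed}
For every iterate $P$, the forcing $\co_F$ has a dense $\lambda$-closed subset in $P[H]$.
\end{lemma}

\begin{proof}
Since $|b|=\mu$, we have $b\in P$. Take the conditions $(c,X)$ with $\max c\in b$ and $b\setminus\max c\subseteq X$. They are dense, since every member of $F$ contains a tail of $b$. An increasing sequence of such conditions $(c_\xi,X_\xi)$ of length less than $\lambda$ belongs to $N$, by Lemma \ref{lem:closure}. So $\gamma=\sup_\xi\max c_\xi$ is below $\delta$. As $b$ is closed, $\gamma\in b$, and $b\setminus\gamma\subseteq X_\xi$ for all $\xi$. Thus $(\{\gamma\}\cup\bigcup_\xi c_\xi,\bigcap_\xi X_\xi)$ is an upper bound of the same kind.
\end{proof}

\subsection{Returning to $V$}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $J\subseteq\co_F$ be generic over $V[H]$, and let $W=N[J]$. By Lemma \ref{lem:denseclosed}, for each iterate $P$ the model $P[H][J]$ is an extension of $P$ by a $\lambda$-closed forcing of size less than $\theta$. This extension includes $W$. In particular, $\theta$ is inaccessible in $W$.

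Coding $h$, $F$ and $J$, we can write $W=L[A^M,y]$ for a bounded set $y\subseteq\theta$. Suppose that a set of ordinals is definable in $W$ from $A^M$ and ordinals. Since $\co_F$ is cone homogeneous, Fact \ref{fact:Levy} shows that the set is definable in $N$ from $A^M$, $F$ and ordinals. By Lemma \ref{lem:forcing}(2), it is in $M$. Lemma \ref{lem:Vopenka} therefore gives a cone homogeneous complete Boolean algebra $\bo$ of $M$, of size less than $\theta\leq\pi(\theta)$, such that every nonzero element of $\bo$ lies in an $M$-generic filter $g$ with $M[g]=W$.

We check that $M$ satisfies (1)--(3) for this algebra, with $\pi(\kappa)=\delta$ and $\pi(\theta)$ in place of $\kappa$ and $\theta$. The theorem then follows from the elementarity of $\pi$. By Fact \ref{fact:Levy}, whatever holds in $W$ about elements of $M$ is forced by $\bo$.

Part (1) follows from Corollary \ref{cor:N} and Proposition \ref{prop:distributive}.

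For (2), let $\la S_\xi\mid\xi<\lambda^{++}\ra\in M$ be pairwise disjoint subsets of $\delta$. The cardinal $\lambda^{++}$ is the same in $M$ and $V$, and $|b|=\lambda^+$ in $V$. So $S_\xi\cap b=\emptyset$ for all sufficiently large $\xi$. For such $\xi$ we have $\delta\setminus S_\xi\in F$, and $S_\xi$ is non-stationary in $W$.

For (3), let $a\in\bo$ be nonzero, and take an $M$-generic $g\in W$ with $a\in g$. Choose $P$ such that $\bo=\pi_P(\bar\bo)$ and $a=\pi_P(\bar a)$ for some $\bar\bo,\bar a\in P$. Then
\[ u=\{e\in\bar\bo\mid\pi_P(e)\in g\} \]
is an ultrafilter on $\bar\bo$ which contains $\bar a$ and belongs to $P[H][J]$. If $\la e_\xi\mid\xi<\rho\ra\in P$ is a sequence from $u$ and $\rho<\lambda$, then $\pi_P(\bigwedge_\xi e_\xi)=\bigwedge_\xi\pi_P(e_\xi)\in g$ by genericity. Restricting our $\lambda$-closed forcing to a condition that forces all this, we see that (3) holds in $P$ for $\bar\bo$ and $\bar a$. By the elementarity of $\pi_P$, it holds in $M$ for $\bo$ and $a$.
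\end{proof}

\begin{remark}
For a single cardinal, \cite{BH} needs only $o(\kappa)=\lambda+1$, with $\lambda$ regular. We have used more, but this costs nothing under the hypothesis of Theorem \ref{thm:main}.
\end{remark}

\section{Many strongly measurable cardinals}\label{sec:many}

We now apply Theorem \ref{thm:one} at $\theta$ many widely spaced cardinals, using only its statement. We must combine the algebras so that the later ones add no subsets to the earlier cardinals. This is the purpose of clause (3).

\subsection{A product of Prikry-type forcings}

A \emph{Prikry-type forcing} is a preorder $(\qo,\leq)$ with a second preorder ${\leq^*}\subseteq{\leq}$, called direct extension, such that for every condition and every statement of the forcing language, some direct extension of the condition decides the statement.

\begin{lemma}\label{lem:Prikry}
The algebra $\bo$ of Theorem \ref{thm:one} is equivalent to a Prikry-type forcing $\qo$ of size less than $\theta$ whose direct extension order is $\lambda$-closed.
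\end{lemma}

\begin{proof}
For each nonzero $a\in\bo$, fix a forcing $\mathbb T_a$ and a name $\dot u_a$ for an ultrafilter as in clause (3). Let $\qo$ consist of the triples $(a,t,e)$ such that $t\in\mathbb T_a$ forces $e\in\dot u_a$. Put $(a',t',e')\geq(a,t,e)$ if $e'$ is stronger than $e$. Call the extension direct if, in addition, $a'=a$ and $t'\geq t$. Since $(a,t,a)$ is always a condition, the map $(a,t,e)\mapsto e$ identifies $\qo$ with $\bo$, up to equivalent conditions.

Given $(a,t,e)$ and a statement with Boolean value $v$, take $t'\geq t$ that decides whether $v\in\dot u_a$. One of $(a,t',e\wedge v)$ and $(a,t',e\wedge\neg v)$ is a direct extension which decides the statement. A $\leq^*$-increasing sequence of conditions $(a,t_\xi,e_\xi)$ of length less than $\lambda$ is bounded by $(a,t,\bigwedge_\xi e_\xi)$, where $t$ is an upper bound of the $t_\xi$.
\end{proof}

We define $\lambda_\alpha,\kappa_\alpha,\bo_\alpha,\qo_\alpha$ by recursion on $\alpha<\theta$. Let $\lambda_\alpha<\theta$ be an inaccessible cardinal greater than $\alpha$, $\sup_{\beta<\alpha}\kappa_\beta$ and $|\prod_{\beta<\alpha}\qo_\beta|$. Let $\kappa_\alpha$, $\bo_\alpha$ and $\qo_\alpha$ be the objects $\kappa$, $\bo$ and $\qo$ obtained above for $\lambda=\lambda_\alpha$.

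\begin{definition}
Let $\po=\prod_{\alpha<\theta}\qo_\alpha$, with full support. Put $q\geq p$ if $q_\alpha\geq p_\alpha$ for all $\alpha$, and $q_\alpha\geq^*p_\alpha$ for all but finitely many $\alpha$. Put $q\geq^*p$ if $q_\alpha\geq^*p_\alpha$ for all $\alpha$.
\end{definition}

We write $\po_{<\alpha}$, $\po_{\geq\alpha}$, and so on, for the restrictions of $\po$. Thus $\po\cong\po_{<\alpha}\times\qo_\alpha\times\po_{>\alpha}$, $|\po_{<\alpha}|<\lambda_\alpha$, and the direct extension order of $\po_{\geq\alpha}$ is $\lambda_\alpha$-closed. The next proof is the product form of Magidor's argument \cite{Magidor} (see also \cite{GitikHB}).

\begin{lemma}\label{lem:product}
$\po_{\geq\beta}$ adds no bounded subsets of $\lambda_\beta$, and no cofinal function from an ordinal below $\lambda_\beta$ into $\theta$.
\end{lemma}

\begin{proof}
By the closure of $\leq^*$, it suffices to show that direct extensions can decide any statement, and can force a bound below $\theta$ on any name for an ordinal below $\theta$. In the first case, let $D_0$ and $D_1$ be the sets of conditions that force the statement and its negation. In the second, let $D_0=D_1$ be the set of conditions that force a bound. In both cases each $D_k$ is open, $D_0\cup D_1$ is dense, and
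\begin{itemize}
\item[$(\dagger)$] if a subset of $D_k$ of size less than $\theta$ is predense above $p$, then $p\in D_k$.
\end{itemize}
Given $p$, we must find a direct extension in $D_0\cup D_1$. To simplify the notation, take $\beta=0$.

We extend $p$ directly in stages $\alpha<\theta$, where stage $\alpha$ changes only the coordinates from $\alpha$ on. Upper bounds exist at limit stages because $\alpha<\lambda_\alpha$. At stage $\alpha$, first run through all pairs $(r,k)\in\po_{\leq\alpha}\times2$, of which there are fewer than $\lambda_{\alpha+1}$. In this way, extend the part above $\alpha$ directly to $s^\alpha\in\po_{>\alpha}$ such that for all these pairs,
\begin{equation}\label{eq:tail}
\text{if }r\fr s\in D_k\text{ for some }s\geq^*s^\alpha\text{, then }r\fr s^\alpha\in D_k.
\end{equation}
Next, extend coordinate $\alpha$ directly to $p^*_\alpha$ which decides, for each of the fewer than $\lambda_\alpha$ pairs $(r,k)\in\po_{<\alpha}\times2$, the statement
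\[ \Phi_{r,k}\colon\quad\text{some $e$ in the $\qo_\alpha$-generic filter satisfies }r\fr\la e\ra\fr s^\alpha\in D_k. \]

Let $p^*=\la p^*_\alpha\mid\alpha<\theta\ra$. Choose $q\geq p^*$ in some $D_k$, with as few coordinates as possible at which it is not a direct extension of $p^*$. Suppose that there is such a coordinate, let $\alpha$ be the largest, and let $r=q\uhr\alpha$. By \eqref{eq:tail}, $r\fr\la q_\alpha\ra\fr s^\alpha\in D_k$. So $q_\alpha$ forces $\Phi_{r,k}$, and hence so does $p^*_\alpha$. This means that the members of $D_k$ of the form $r\fr\la e\ra\fr s^\alpha$ are predense above $r\fr\la p^*_\alpha\ra\fr s^\alpha$. By $(\dagger)$ the latter condition is in $D_k$, and so is its extension $r\fr(p^*\uhr[\alpha,\theta))$. This contradicts the choice of $q$. Therefore $q\geq^*p^*\geq^*p$.
\end{proof}

\subsection{The final model}

\begin{proof}[Proof of Theorem \ref{thm:main}]
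Let $G\subseteq\po$ be generic over $V$. We use the notation $G_\alpha$, $G_{<\alpha}$, and so on, for its parts.

\begin{claim}\label{clm:VG}
Every subset of $\kappa_\alpha$ in $V[G]$ belongs to $V[G_{\leq\alpha}]$, and every subset of $\kappa_\alpha$ in $V[G_{<\alpha}\times G_{>\alpha}]$ belongs to $V[G_{<\alpha}]$. In $V[G]$, $\theta$ and each $\lambda_\alpha$ are inaccessible, and $\kappa_\alpha=\lambda_\alpha^+$.
\end{claim}

\begin{proof}
Over $V[G_{>\alpha}]$, the subsets in question have names that are subsets of $\kappa_\alpha\times\po_{\leq\alpha}$ and of $\kappa_\alpha\times\po_{<\alpha}$, respectively. These names are in $V$ by Lemma \ref{lem:product}. This proves the first sentence, and shows that $\theta$ remains a strong limit cardinal.

The assertions about $\lambda_\alpha$ and $\kappa_\alpha$ hold in $V[G_\alpha]$ by Theorem \ref{thm:one}(1). They are preserved by the small forcing $\po_{<\alpha}$, and pass to $V[G]$ by the first sentence. Finally, $\cf(\theta)\geq\lambda_\alpha$ in $V[G_{\geq\alpha}]$ by Lemma \ref{lem:product}, and $\po_{<\alpha}$ preserves this. As $\alpha$ is arbitrary, $\theta$ is regular in $V[G]$.
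\end{proof}

It remains to close the gaps. For limit $\alpha<\theta$, let $\sigma_\alpha=\sup_{\beta<\alpha}\kappa_\beta$. In $V$ this is a strong limit cardinal below which the Mitchell orders are unbounded, so it is singular by the minimality of $\theta$. Working in $V[G]$, let $\rho_0=\omega$, $\rho_{\alpha+1}=\kappa_\alpha$, and $\rho_\alpha=\sigma_\alpha^+$ for limit $\alpha$. Let $K$ be generic over $V[G]$ for the full support product
\[ \lo=\prod_{\alpha<\theta}\col(\rho_\alpha,\lambda_\alpha). \]

\begin{claim}\label{clm:cardinals}
In $V[G][K]$, $\theta$ is inaccessible, each $\kappa_\alpha$ is regular, and every successor of a regular cardinal below $\theta$ is one of the $\kappa_\alpha$.
\end{claim}

\begin{proof}
In $V[G]$, $\lo_{\leq\alpha}$ has size $\lambda_\alpha$ and $\lo_{>\alpha}$ is $\lambda_\alpha^+$-closed. By Easton's lemma \cite[Lemma 15.19]{Jech}, every $\lambda_\alpha$-sequence of ordinals in $V[G][K]$ belongs to $V[G][K_{\leq\alpha}]$. So $\kappa_\alpha$ remains regular and $\theta$ remains inaccessible.

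No ordinal in $(\rho_\alpha,\kappa_\alpha)$ remains a cardinal. Thus the only possible uncountable cardinals below $\theta$, other than the $\kappa_\alpha$, are $\sigma_\alpha$ and $\rho_\alpha$ for limit $\alpha$. The first is a singular limit cardinal. The second, if it is still a cardinal, is the successor of the first.
\end{proof}

\begin{claim}\label{clm:HOD}
Every subset of $\kappa_\alpha$ that is ordinal definable in $V[G][K]$ belongs to $V[G_{<\alpha}]$.
\end{claim}

\begin{proof}
The forcing $\lo$ is cone homogeneous, and it is definable in $V[G]$ from parameters in $V$. By Fact \ref{fact:Levy}, the set is definable in $V[G]$ from parameters in $V$. Now $V[G]$ is an extension of $V[G_{<\alpha}\times G_{>\alpha}]$ by the poset $\bo_\alpha$, which is still cone homogeneous there. By Fact \ref{fact:Levy} again, the set is in $V[G_{<\alpha}\times G_{>\alpha}]$, and Claim \ref{clm:VG} applies.
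\end{proof}

Let $Z=V_\theta^{V[G][K]}$, which is a model of $\ZFC$. By Claim \ref{clm:cardinals}, it suffices to show that each $\kappa_\alpha$ is strongly measurable in $\HOD$, in the sense of $Z$. We use $\eta=(\lambda_\alpha^{++})^V$.

By Claim \ref{clm:HOD}, all subsets of $\kappa_\alpha$ in $\HOD^Z$ are in $V[G_{<\alpha}]$. In that model $\eta$ is a cardinal and $\kappa_\alpha>\eta$ is inaccessible. A collapse of $\eta$, or a $\kappa_\alpha$-sequence of distinct subsets of $\eta$, can be coded by a subset of $\kappa_\alpha$. So in $\HOD^Z$, $\eta$ is a cardinal and $2^\eta<\kappa_\alpha$.

Let $\la S_\xi\mid\xi<\eta\ra\in\HOD^Z$ be a partition of $\kappa_\alpha$. It too belongs to $V[G_{<\alpha}]$. Take $\po_{<\alpha}$-names $\la\dot S_\xi\mid\xi<\eta\ra$ for its pieces that are forced to be pairwise disjoint. In $V$, define
\[ S_{\xi,p}=\{\gamma<\kappa_\alpha\mid p\text{ forces }\gamma\in\dot S_\xi\}\qquad(\xi<\eta,\ p\in\po_{<\alpha}). \]
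For fixed $p$ these sets are pairwise disjoint. By Theorem \ref{thm:one}(2), $S_{\xi,p}$ is non-stationary in $V[G_\alpha]$ for all $\xi$ above a bound $\xi_p<\eta$ chosen in $V$. Since $|\po_{<\alpha}|<\eta$ and $\eta$ is regular in $V$, some $\xi<\eta$ is above all these bounds. Then $S_\xi\subseteq\bigcup_pS_{\xi,p}$ is covered by fewer than $\kappa_\alpha$ non-stationary sets. As $\kappa_\alpha$ is regular in $Z$, the piece $S_\xi$ is non-stationary in $Z$.
\end{proof}

\section{Appendix - Homogeneity}

A poset is \emph{cone homogeneous} if any two conditions have extensions $p$ and $q$ such that the cone of extensions of $p$ is isomorphic to the cone of extensions of $q$. This property persists to outer models. It holds whenever any two conditions can be made compatible by an automorphism, and so it holds for full support products of Levy collapses.

\begin{fact}[Levy]\label{fact:Levy}
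Let $g$ be generic over $N$ for a cone homogeneous poset $\mathbb R\in N$. A statement with parameters in $N$ that holds in $N[g]$ is forced by every condition. Hence a set of ordinals that is definable in $N[g]$ from parameters in $N$ belongs to $N$, and is definable there from the same parameters and $\mathbb R$.
\end{fact}

Indeed, conditions with isomorphic cones cannot force contradictory statements about the ground model. We also need a converse, which is a form of results of Vop\v{e}nka (see \cite[Theorem 15.46]{Jech}) and Grigorieff \cite{Grigorieff}. We include the proof.

\begin{lemma}\label{lem:Vopenka}
Let $W=L[E,y]$, where $E$ and $y\subseteq\zeta$ are sets of ordinals. Suppose that every set of ordinals that is definable in $W$ from $E$ and ordinals belongs to $M=L[E]$. Then $M$ has a cone homogeneous complete Boolean algebra $\bo$, of size at most $2^{2^{|\zeta|}}$ in $W$, such that every nonzero element of $\bo$ lies in an $M$-generic filter $g$ with $M[g]=W$.
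\end{lemma}

\begin{proof}
Work in $W$, and let ``definable'' mean definable from $E$ and ordinals. Every element of $M$ is definable. The set $\mathcal R=\{z\subseteq\zeta\mid W=L[E,z]\}$ is definable and nonempty. Its definable subsets form a Boolean algebra. Using a definable enumeration, we identify this algebra with an algebra $\bo$ on an ordinal, and $\bo\in M$ by the hypothesis.

The union of a subfamily of $\bo$ that lies in $M$ is definable. So $\bo$ is complete in $M$, with unions as joins. It follows that for each $z\in\mathcal R$ the ultrafilter $g_z=\{X\in\bo\mid z\in X\}$ is $M$-generic. The map $\xi\mapsto\{z'\in\mathcal R\mid\xi\in z'\}$ from $\zeta$ to $\bo$ belongs to $M$. Hence $z\in M[g_z]$, and $M[g_z]=W$. Every nonzero element of $\bo$ lies in some $g_z$.

For homogeneity, let $X,X'\in\bo$ be nonzero, and pick $x\in X$ and $x'\in X'$. Then $x'$ is the $\alpha$-th element of $L[E,x]$ and $x$ is the $\alpha'$-th element of $L[E,x']$, for some ordinals $\alpha,\alpha'$. For $z\in\mathcal R$, let $f(z)$ and $f'(z)$ be the $\alpha$-th and $\alpha'$-th elements of $L[E,z]$. The set
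\[ X_0=\{z\in X\mid f(z)\in X'\text{ and }f'(f(z))=z\} \]
is definable and contains $x$, and $f$ is injective on it. So $Y\mapsto f[Y]$ is an isomorphism between the cones of $X_0\subseteq X$ and $f[X_0]\subseteq X'$. It is definable, and therefore belongs to $M$.
\end{proof}

\end{document}
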